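\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{A characterization of monotypic convex bodies, and Hadwiger's conjecture for generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend monotypy from polytopes to convex bodies and classify the monotypic bodies in every dimension. They include all generating bodies. Hadwiger's conjecture follows for the whole class, with sharp bounds. In particular, a generating body in $\R^n$ that is not a direct product has illumination number exactly $n+1$.
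\end{abstract}

\maketitle

\section{Introduction}

A polytope is \emph{monotypic} if its facet normals determine its combinatorial type. It is \emph{strongly monotypic} if they determine even the combinatorial type of the arrangement of its facet hyperplanes. Both notions are due to McMullen, Schneider and Shephard \cite{MSS}, who related them to Minkowski addition. A convex body is \emph{generating} if every nonempty intersection of its translates is a Minkowski summand of it (pairs of translates suffice \cite{Karasev}). A polytope is generating exactly when it is strongly monotypic \cite{MSS,Bui2}. Many other bodies are generating as well, among them balls, all planar bodies, and further smooth bodies \cite{BP,GIvanov}.

Bui \cite{Bui1} described the normals of strongly monotypic polytopes in all dimensions and deduced Hadwiger's conjecture for them. A shorter deduction is in \cite{Bui3}, where the extension to monotypic polytopes is proposed. Here we drop both the word ``strongly'' and the word ``polytope''. No smoothness or symmetry is assumed.

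A \emph{cone} will mean a union of closed rays from $0$, not necessarily convex. An outer normal of a convex body $K\subset\R^n$ is \emph{regular} if it is a normal at a smooth boundary point. It is \emph{extreme} if it is not the sum of two linearly independent vectors of one normal cone. Let $X(K)$ be the closure of the set of regular normals of all lengths. For a polytope, this is the union of the rays of the facet normals.

\begin{definition}
A convex body $K$ is \emph{monotypic} if, for every convex body $L$ with $X(L)\subseteq X(K)$, each normal cone of $K$ is contained in a normal cone of $L$.
\end{definition}

For polytopes this is the usual notion (Remark \ref{rem:polytopes}). It can be tested on the normals as follows. A cone $X$ is \emph{closed under positive parts} if, for linearly independent $b_1,\dots,b_k\in X$,
\[
\sum_i\lambda_ib_i\in X\quad\Longrightarrow\quad\sum_i\max(\lambda_i,0)\,b_i\in X.
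\]

\begin{theorem}\label{thm:criterion}
A convex body $K$ is monotypic if and only if (a) every nonzero vector of $X(K)$ is an extreme normal of $K$, and (b) $X(K)$ is closed under positive parts. Every generating body is monotypic.
\end{theorem}

Theorem \ref{thm:criterion} is proved in Section \ref{sec:equivalence}. It leads to the following problem.

\begin{problem}\label{prob:main}
Describe the closed cones $X\subseteq\R^n$ that positively span $\R^n$ and are closed under positive parts.
\end{problem}

Each such cone is $X(K)$ for a monotypic body. Indeed, for the body defined by $\langle u,x\rangle\le1$ for all unit $u\in X$, all these $u$ are regular normals.

The solution uses three kinds of building blocks and one operation.

\begin{definition}
The \emph{basic bodies} are the following.

(i) Segments in $\R^1$, and convex bodies in $\R^2$ other than parallelograms.

(ii) For $n\ge3$, the polytopes whose cone is a \emph{whirl cone}. This is the union of the rays of
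\[
e_0,\dots,e_n\qquad\text{and}\qquad\lambda e_1+e_2+\dots+e_k\quad(2\le k\le n),
\]
where $e_0,\dots,e_n$ span $\R^n$ and sum to $0$, and $\lambda>1$.

(iii) For $n\ge3$, the \emph{Leontief bodies}, whose extreme normals together with $0$ form a \emph{Leontief cone}. This is a positively spanning cone
\[
C\cup\R_+s_1\cup\dots\cup\R_+s_r\qquad(0\le r\le n),
\]
where the $s_i$ are linearly independent and $C$ is an $n$-dimensional convex cone that is an intersection of closed linear half-spaces, each containing all but at most one of the $s_i$.
\end{definition}

The Leontief bodies with $r=0$ are the smooth bodies. A half-ball is an example with $r=1$, and the part of a ball in an orthant is one with $r=n$. The two names refer to Tutte's whirls \cite{Oxley} and to Leontief systems of inequalities \cite{CV}.

A vector $s$ of a positively spanning cone is \emph{essential} if it is not in the positive hull of the other rays. We write $h_K$ for the support function of $K$.

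\begin{definition}
Let $K_0\subset\R^{n-1}$ be a convex body, $0\ne s\in X(K_0)$ and $h\ge h_{K_0}(s)$. The body
\begin{equation}\label{eq:wedge}
K=\{(x,t):x\in K_0,\ 0\le t\le h-\langle s,x\rangle\}
\end{equation}
is a \emph{wedge} over $K_0$. The wedge is \emph{essential} if $s$ is essential in $X(K_0)$. It is \emph{admissible} if it is essential or $h>h_{K_0}(s)$.
\end{definition}

\begin{theorem}\label{thm:main}
A convex body is monotypic if and only if it is affinely equivalent to a product of bodies, each obtained from a basic body by zero or more admissible wedges.
\end{theorem}

\begin{theorem}\label{thm:generating}
A convex body is generating if and only if it is affinely equivalent to a product of bodies, each obtained from a generating basic body by zero or more essential wedges. All basic bodies of types (i) and (ii) are generating.
\end{theorem}

Restricted to polytopes, Theorem \ref{thm:generating} is a constructive form of the characterization in \cite{Bui1}. We do not determine which Leontief bodies are generating; for smooth strictly convex ones a criterion is given in \cite{GIvanov}. None of the other results depends on that question.

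A body is \emph{indecomposable} if it is not affinely a product of bodies of lower dimension. A cone is \emph{indecomposable} if it does not lie in the union of two complementary nonzero subspaces. Two rays of a cone form a \emph{series pair} if some linear hyperplane contains all the rays except exactly these two. Section \ref{sec:reduction} reduces Problem \ref{prob:main} to the next problem, which is solved in Section \ref{sec:solution}.

\begin{problem}\label{prob:core}
Solve Problem \ref{prob:main} when $n\ge3$ and $X$ is indecomposable and has no series pair.
\end{problem}

The application concerns the illumination number $I(K)$, which equals the least number of smaller positive homothets of $K$ that cover $K$.

\begin{theorem}\label{thm:hadwiger}
Let $K\subset\R^n$ be indecomposable. If $K$ is generating, then $I(K)=n+1$. If $K$ is monotypic, then $I(K)\le2^{n-1}+1$, and this bound is attained for every $n$.
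\end{theorem}

\begin{corollary}\label{cor:hadwiger}
Hadwiger's conjecture holds for all monotypic bodies, and so for all generating bodies. More precisely, a monotypic body $K\subset\R^n$ other than a parallelotope has $I(K)\le3\cdot2^{n-2}$. Equality holds exactly for the affine images of $K_0\times[0,1]^{n-2}$, where $K_0$ is planar and not a parallelogram.
\end{corollary}

Theorem \ref{thm:generating} is proved in Section \ref{sec:generating}, and the last two statements in Section \ref{sec:hadwiger}. The idea of illuminating a body through a coarser fan built on its normals comes from \cite{Bui1,Bui3}. For monotypic \emph{polytopes}, the bound $2^n$ alone can also be obtained by combining that idea with I.~Ivanov's theorem on primitive polytopes \cite{IIvanov}.

For arbitrary bodies, the conjecture $I(K)\le2^n$ is known in the plane \cite{Levi}, and a proof in $\R^3$ appears in the recent preprint \cite{AHZ}. In higher dimensions it is open; Gorodzha \cite{Gorodzha} has obtained the bound $O(2^nn\log n)$.

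\section{The equivalent conditions for monotypy}\label{sec:equivalence}

Let $N(K,x)$ denote the normal cone of $K$ at $x$. We use the following standard facts; see \cite[Section 2.2]{Schneider}.
\begin{itemize}
\item Vectors $u_1,u_2$ lie in a common normal cone if and only if $h_K(u_1+u_2)=h_K(u_1)+h_K(u_2)$. In that case every normal cone containing $u_1+u_2$ contains both.
\item A normal cone is the positive hull of the extreme normals in it. Regular normals are extreme, and extreme normals belong to $X(K)$.
\item $K$ is the intersection of its supporting half-spaces with regular normals. If $K$ is an intersection of half-spaces with normals in a closed cone $Y$, then $X(K)\subseteq Y$.
\end{itemize}

Write $\Sigma A$ for the sum of a finite family $A$ of vectors. A \emph{circuit} of a cone $X$ is an identity $\Sigma A=\Sigma B$ in which the vectors of $A$ and $B$ are nonzero, belong to $X$, and together form a minimal linearly dependent family. Coefficients are absorbed into the vectors. The common value is the \emph{Radon point} of the circuit. The circuit is \emph{trivial} if it reads $a=a$, and \emph{positive} if one side is empty. If neither side is empty, then $\spn A\cap\spn B$ is the line through the Radon point. Every linear relation is a sum of circuits whose signs agree with its own.

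Moving the negative terms of $x=\sum\lambda_ib_i$ to the left gives a circuit whose Radon point is the positive part of $x$. Every nonzero Radon point arises in this way. Hence \emph{a cone is closed under positive parts if and only if it contains the Radon points of all its circuits}.

We pass through the following condition on $K$.
\begin{itemize}
\item[$(*)$] If $A\subset X(K)$ is linearly independent, $u_1,u_2$ lie in a common normal cone of $K$, and $u_1+u_2\in\pos A$, then $u_1,u_2\in\pos A$.
\end{itemize}

\begin{proposition}\label{prop:star}
Monotypic bodies and generating bodies satisfy $(*)$.
\end{proposition}
\begin{proof}
It suffices to find a convex body $L\ni0$ with $N(L,0)=\pos A$ and $h_L(u_1+u_2)=h_L(u_1)+h_L(u_2)$. Fix a finite positively spanning set $Y$ of regular normals of $K$.

If $K$ is monotypic, define $L$ by $\langle a,x\rangle\le0$ for $a\in A$ and $\langle y,x\rangle\le1$ for $y\in Y$.

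Let $K$ be generating. Suppose first that each $a\in A$ is the normal at a smooth point $x_a$, and put $L=\bigcap_a(K-x_a)$. As $A$ is independent, the interiors of these translates have a common point, so $N(L,0)=\pos A$. Write $K=L+M$. Both $h_L$ and $h_M$ are subadditive and their sum is additive on $u_1,u_2$. Thus $h_L$ is additive on $u_1,u_2$.

For general $A$, let $A'$ be a family of regular normals close to $A$. Then $w=u_1+u_2$ is a nonnegative combination of $A'\cup Y$ whose total weight $\epsilon$ on $Y$ is small. A basic solution of the linear program minimizing this weight has a linearly independent support $B$. By the case just treated, $u_1,u_2\in\pos B$, and their coefficients add up to those of $w$. So each $u_i$ is within $O(\epsilon)$ of $\pos A'$. Letting $A'\to A$ gives $u_i\in\pos A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Proposition \ref{prop:star}, it is enough to show that $(*)$ implies (a) and (b), and that (a) and (b) imply monotypy.

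Condition $(*)$ with $|A|=1$ is (a). Let $w\ne0$ be the Radon point of $\Sigma A=\Sigma B$, and let $w=u_1+u_2$ within a normal cone. By $(*)$, both $u_i$ lie in $\pos A\cap\pos B=\R_+w$. So $w$ is extreme and belongs to $X(K)$, which is (b).

Now assume (a) and (b), and let $X(L)\subseteq X(K)$. Take a normal cone $N$ of $K$, a vector $u$ in its relative interior, and a normal cone $N'$ of $L$ containing $u$. Let $a$ be an extreme normal in $N$. We can write $u=\Sigma A=\Sigma B$ with $A\subset N\cap X(K)$ and $B\subset N'\cap X(K)$, where $A$ contains a positive multiple of $a$. Decompose this relation into circuits with agreeing signs, and take one that involves $a$. Its Radon point lies in $N\cap N'$, and it is nonzero because $N$ is pointed. It is extreme by (b) and (a), so it is a positive multiple of $a$. Hence $a\in N'$, and $N\subseteq N'$.
\end{proof}

\begin{remark}\label{rem:polytopes}
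If a polytope is monotypic in our sense, then so is every polytope with the same normals, by Theorem \ref{thm:criterion}. All of them then have the same normal fan.

Conversely, let a polytope be monotypic in the sense of \cite{MSS}. Call an independent set of its normals primitive if its positive hull contains no other normal. By Condition $M3'$ of \cite[Theorem 1]{MSS}, the positive hulls of disjoint primitive sets meet only in $0$. A nonzero Radon point $w$ of $\Sigma A=\Sigma B$ lies in the positive hull of a primitive subset of $\pos A$: take a minimal simplicial cone of normals in $\pos A$ containing $w$. The same holds for $\pos B$. The two primitive sets share a normal, and it lies on $\pos A\cap\pos B=\R_+w$. So (b) holds, while (a) is automatic.
\end{remark}

\section{The main technique: circuits modulo a subspace}\label{sec:technique}

Let $W$ be a linear subspace. A \emph{circuit modulo $W$} is an identity
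\[
\Sigma A=\Sigma B+w,\qquad w\in W,
\]
whose vectors in $A$ and $B$ belong to $X\setminus W$ and are minimally dependent modulo $W$. We call $w$ its \emph{value}. The circuit is \emph{mixed} if $A$ and $B$ are both nonempty, and \emph{positive} otherwise.

If $X$ is indecomposable and $0\ne W\ne\R^n$, then some circuit modulo $W$ has a nonzero value. Otherwise $\spn(X\setminus W)\cap W=0$, which decomposes $X$. The next lemma, which is in the spirit of Duffin's theorem on series-parallel networks \cite{Duffin}, is how the absence of series pairs will be used.

\begin{lemma}\label{lem:mixed}
Let $X$ be an indecomposable cone with no series pair. For every subspace $0\ne W\ne\R^n$ there is a mixed circuit modulo $W$ with a nonzero value.
\end{lemma}
\begin{proof}
Let $W$ be a maximal counterexample. Take any circuit modulo $W$ with a nonzero value. It is positive, say $\Sigma A=w\ne0$. Put $W'=W+\spn A$.

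Suppose $W'\ne\R^n$. By maximality there is a mixed circuit $\Sigma A'=\Sigma B'+w'$ modulo $W'$ with $w'\ne0$. Write $w'=w_0+\sum_{a\in A}\mu_aa$ with $w_0\in W$. For each number $\mu$ among the $\mu_a$, the identity
\[
\Sigma A'-\Sigma B'-\sum_{a\in A}(\mu_a-\mu)a=w_0+\mu w
\]
is a mixed circuit modulo $W$, so $w_0+\mu w=0$. Thus all $\mu_a$ are equal and $w'=0$, a contradiction. Hence every circuit modulo $W$ with a nonzero value has exactly $n-\dim W+1$ vectors.

Let $y\in X\setminus W$ and write $y=w_0+\sum_a\mu_aa$, where now the $\mu_a$ are not all equal. For each $\mu$ among them,
\[
y-\sum_{a\in A}(\mu_a-\mu)a=w_0+\mu w
\]
is a circuit modulo $W$. It is mixed unless $\mu$ is the largest, and at most one of these circuits has value $0$. So the $\mu_a$ take just two values $\mu'<\mu''$, and $y=(\mu''-\mu')\Sigma A''$ with $A''=\{a:\mu_a=\mu''\}$. The circuit for $\mu''$ has a nonzero value and $|A|-|A''|+1$ vectors. Therefore $|A''|=1$.

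So $X\setminus W$ lies on the rays of $A$. For distinct $a_1,a_2\in A$, the hyperplane $W+\spn(A\setminus\{a_1,a_2\})$ shows that $a_1,a_2$ form a series pair, a contradiction.
\end{proof}

Call a circuit \emph{bad} if it has at least two vectors on each side. The next lemma sharpens the skeleton theorem of \cite{Bui1}: in the indecomposable case one simplex suffices.

\begin{lemma}\label{lem:simplex}
An indecomposable positively spanning cone $X\subseteq\R^n$ without bad circuits has a positive circuit with $n+1$ vectors.
\end{lemma}
\begin{proof}
Let $\Sigma E=0$ be a positive circuit of the largest size, and suppose $W=\spn E\ne\R^n$. Some linear combination of vectors of $X\setminus W$ is a nonzero vector of $W$. Since $X$ spans positively, some positive combination of vectors of $X\setminus W$, involving all the vectors just used, also lies in $W$. Either the second combination, or the first plus a large multiple of the second, is a positive combination with a nonzero value. Decomposing it gives a positive circuit $\Sigma A=w\ne0$ modulo $W$.

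Write $w=\sum_{e\in E}\mu_ee$ with $\min\mu_e=0$. Then $\Sigma A=\sum\mu_ee$ is a circuit with $|A|\ge2$. It is not bad, so $w=\mu e$ for a single $e$. Now $\Sigma A+\mu\Sigma(E\setminus\{e\})=0$ is a positive circuit larger than $E$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:projection}
If $X$ is closed under positive parts and $F\subset X$ is linearly independent, then the image of $X$ in $\R^n/\spn F$ is closed under positive parts.
\end{lemma}
\begin{proof}
Lift the given independent vectors to $X$, adjoin $F$, take the positive part in $X$, and project.
\end{proof}

\section{From Problem \ref{prob:main} to Problem \ref{prob:core}}\label{sec:reduction}

The regular normals of $K_1\times K_2$ are those of the factors, placed in complementary subspaces, and the same holds for the extreme normals. Conversely, a body whose cone is decomposable is affinely a product. Every circuit lies in one of the two subspaces. So by Theorem \ref{thm:criterion} a product is monotypic exactly when its factors are, and it remains to treat series pairs.

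If $s$ is essential in $X$, the other rays do not span positively. So there is a vector $v$ with
\begin{equation}\label{eq:essential}
\langle s,v\rangle=1,\qquad\langle u,v\rangle\le0\quad\text{for all }u\in X\setminus\R_+s.
\end{equation}
In particular, the ray of $s$ is isolated in $X$, and every positively spanning subset of $X$ contains a positive multiple of $s$.

For the wedge \eqref{eq:wedge}, identify $\R^{n-1}$ with the hyperplane $t=0$ and put $y_1=(0,-1)$ and $y_2=(s,1)$, so that $y_1+y_2=s$. The cone $N(K,(x,t))$ is generated by $N(K_0,x)$ and those $y_i$ whose inequalities are tight at $(x,t)$. Both are tight exactly when $h=h_{K_0}(s)$ and $s\in N(K_0,x)$.

\begin{proposition}\label{prop:wedge}
An admissible wedge over a monotypic body is monotypic. Conversely, let $K\subset\R^n$, $n\ge2$, be indecomposable and monotypic, and let $X(K)$ have a series pair. Then $K$ is affinely equivalent to an admissible wedge over an indecomposable monotypic body.
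\end{proposition}
\begin{proof}
Let $K$ be an admissible wedge over a monotypic $K_0$. By the description of the normal cones, the extreme normals of $K$ are the rays of $y_1,y_2$ and the extreme normals of $K_0$, with the ray of $s$ left out when $h=h_{K_0}(s)$. In that case $s$ is essential, so its ray is isolated. The extreme normals with $0$ therefore form a closed set, which gives (a).

A nontrivial circuit of $X(K)$ that is not contained in $\R^{n-1}$ has $\lambda y_1$ and $\lambda y_2$ on the same side, for some $\lambda>0$. Replacing them by $\lambda s$ gives a circuit of $X(K_0)$ with the same Radon point. So the Radon points of all nontrivial circuits lie in $X(K_0)$. Each such circuit has a side free of $y_1,y_2$. Thus, if the essential vector $s$ was left out, no Radon point is a positive multiple of it. This gives (b).

For the converse, let $X=X(K)$ and let $y_1,y_2$ be a series pair with hyperplane $V_0$. They lie on opposite sides of $V_0$, so after scaling $s=y_1+y_2\in V_0$. Indecomposability gives $s\ne0$. Choose coordinates in which $V_0=\R^{n-1}$, $y_1=(0,-1)$ and $h_K(y_1)=0$. Then $K$ has the form \eqref{eq:wedge} with $h=h_K(y_2)$, where $K_0$ is the projection of $K$. The body $K_0$ is an intersection of half-spaces with normals in the closed cone
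\[
X_0=(X\cap V_0)\cup\R_+s.
\]
Replacing $s$ by $y_1,y_2$ in circuits shows that $X_0$ is closed under positive parts. Since $h_{K_0}$ is the restriction of $h_K$ to $V_0$, the nonzero vectors of $X\cap V_0$ are extreme normals of $K_0$.

If $s\in X$, then $s$ is extreme for $K$, so $h=h_K(y_1)+h_K(y_2)>h_{K_0}(s)$. If $s\notin X$, then $s\notin\pos(X\cap V_0)$, as otherwise $s$ would be a Radon point of $X$. So $s$ is essential in $X_0$. It is then a regular normal of $K_0$, because the regular normals span positively.

In both cases $X(K_0)=X_0$, the body $K_0$ satisfies (a) and (b), and the wedge is admissible. A decomposition of $X_0$ would extend to $X$ by adjoining $y_1$ to the subspace containing $s$. So $K_0$ is indecomposable.
\end{proof}

\section{The answer to Problem \ref{prob:core}}\label{sec:solution}

In the four propositions below, $X$ is a cone as in Problem \ref{prob:core}. Their proofs are postponed to Section \ref{sec:proofs}. A \emph{pentagon} is a set of five vectors spanning the five extreme rays of a pointed three-dimensional convex cone.

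\begin{proposition}\label{prop:pentagon}
If $X$ has a bad circuit, then $X$ contains a pentagon.
\end{proposition}

\begin{proposition}\label{prop:interior}
If $X$ contains a pentagon, then $X$ has interior points.
\end{proposition}

\begin{proposition}\label{prop:leontief}
If $X$ has interior points, then $X$ is a Leontief cone.
\end{proposition}

\begin{proposition}\label{prop:whirl}
If $X$ has no bad circuit, then $X$ is a whirl cone.
\end{proposition}

\begin{theorem}\label{thm:core}
Every cone as in Problem \ref{prob:core} is a Leontief cone or a whirl cone. Conversely, Leontief cones and whirl cones are closed under positive parts, and whirl cones have no bad circuits.
\end{theorem}
\begin{proof}
The first assertion combines the four propositions.

In a nontrivial circuit of a Leontief cone, no ray occurs on both sides. So each half-space defining $C$ contains one whole side, and with it the Radon point. Hence the Radon point lies in $C$.

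For a whirl cone, the vectors $b_k=\lambda e_1+e_2+\dots+e_k$, $1\le k\le n$, form a basis. The remaining rays are those of
\[
e_{k+1}=b_{k+1}-b_k\quad(1\le k<n),\qquad e_0=(1-1/\lambda)b_1-b_n.
\]
Regard these as the edges of a directed cycle with vertices $b_1,\dots,b_n$. The edges form a basis in which every $b_k$ has only negative coordinates. So a circuit containing all the edges is positive. Any other nontrivial circuit contains a maximal path of edges, and also both ends of that path, since the coordinates must cancel. These vectors already form a circuit, which expresses the last vertex as a positive combination of the others. Thus every circuit has a side with at most one vector, and its Radon point is in the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\le2$. The non-extreme normals form an open set, and circuits have at most three vectors. So every body is monotypic, and the indecomposable ones are the basic bodies of type (i). The other basic bodies are monotypic by Theorems \ref{thm:criterion} and \ref{thm:core}. Products and admissible wedges preserve monotypy by Section \ref{sec:reduction}.

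Conversely, split a monotypic body into indecomposable factors. Apply Proposition \ref{prop:wedge} to each factor until the dimension is at most $2$ or no series pair remains. The resulting body is basic, by Theorem \ref{thm:core} and condition (a).
\end{proof}

\section{Proof of Theorem \ref{thm:generating}}\label{sec:generating}

Necessity in the next proposition is shown by producing an edge that is too long for a summand, as is done for polytopes in \cite{Bui2}.

\begin{proposition}\label{prop:genwedge}
The wedge \eqref{eq:wedge} is generating if and only if $K_0$ is generating and $s$ is essential.
\end{proposition}
\begin{proof}
Put $m=h_{K_0}(s)$. Recall that if $K=L+M$, then the face of $K$ with a given outer normal is the sum of the corresponding faces of $L$ and $M$.

Let $K$ be generating. Applying this to the normal $y_1$ and to translates by vectors of $\R^{n-1}$ shows that $K_0$ is generating.

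Suppose $s$ is not essential. The regular normals of $K_0$ off the ray of $s$ then span positively. Otherwise they would lie in a closed half-space together with all of $X(K_0)\setminus\R_+s$, and $s$ would be essential. So $s=\sum a_i$, where $a_i\notin\R_+s$ is the normal at a smooth point $x_i$ of $K_0$. Since $s$ is not a normal at any $x_i$, we have $\delta=m-\max_i\langle s,x_i\rangle>0$. The body $L=\bigcap_i(K-(x_i,0))$ lies in the half-space $\langle s,x\rangle\le0$ and contains the segment $\{0\}\times[0,h-m+\delta]$. So its face with normal $s$ contains this segment. The face of $K$ with normal $s$ has height only $h-m$. Thus $L$ is not a summand of $K$, a contradiction.

Now let $K_0$ be generating and $s$ essential. Let $L=\bigcap_i(K+(z_i,\tau_i))$ be nonempty. After a vertical translation we may assume $\sup\tau_i=0$. Put
\[
\sigma=\inf_i\langle s,z_i\rangle,\qquad h'=h+\inf_i(\tau_i+\langle s,z_i\rangle)\le h+\sigma,\qquad m'=\min(h',m+\sigma).
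\]
Then
\[
L=\{(x,t):x\in L_0,\ 0\le t\le h'-\langle s,x\rangle\},\qquad L_0=\bigcap_i(K_0+z_i)\cap\{\langle s,x\rangle\le m'\}.
\]
Take $v$ as in \eqref{eq:essential}. Moving a point in the direction $v$ violates no inequality of $K_0$ except the one with normal $s$. This has two consequences. First, $h_{L_0}(s)=m'$. Second, the half-space in the formula for $L_0$ can be replaced by the translate $K_0+z_i-(m+\langle s,z_i\rangle-m')v$, for any one $i$.

So $K_0=L_0+M_0$ for a compact convex set $M_0$ with $h_{M_0}(s)=m-m'$. We have $h'-m'=\max(0,h'-m-\sigma)\le h-m$, that is, $h-h'\ge h_{M_0}(s)$. The set
\[
M=\{(x,t):x\in M_0,\ 0\le t\le h-h'-\langle s,x\rangle\}
\]
therefore has a nonempty fibre over every point of $M_0$. Adding fibres gives $L+M=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generating}]
Intersections of translates of a product are products, so a product is generating exactly when its factors are. The equivalence now follows from Theorems \ref{thm:criterion} and \ref{thm:main} and Proposition \ref{prop:genwedge}.

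Segments and planar bodies are generating \cite{MSS,BP}. By \cite[Theorem 1.2]{Bui1}, an $n$-polytope is strongly monotypic if, among any $n+1$ of its normals, either $0$ is in their convex hull or one is in the positive hull of the others. This holds when there is no bad circuit. So the bodies of type (ii) are strongly monotypic, and hence generating \cite{MSS}.
\end{proof}

\section{Proof of Theorem \ref{thm:hadwiger}}\label{sec:hadwiger}

A direction $v$ illuminates $x\in\partial K$ if $\langle u,v\rangle<0$ for all nonzero $u\in N(K,x)$, and $I(K)$ is the least number of directions illuminating all of $\partial K$. For the equivalence with covering, and for the standard bounds $I(K)\ge n+1$ and $I(K_1\times K_2)\le I(K_1)I(K_2)$, see \cite[Chapter VI]{BMS}.

\begin{lemma}\label{lem:full}
If $K\subset\R^n$ is monotypic and $X(K)$ has a positive circuit with $n+1$ vectors, then $I(K)=n+1$. Every basic body has such a circuit.
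\end{lemma}
\begin{proof}
The vectors of the circuit are the facet normals of a simplex. Each normal cone of $K$ lies in one of the $n+1$ vertex cones of this simplex, and one direction serves each of these cones.

For types (i) and (ii), the circuit exists by Lemma \ref{lem:simplex} and by definition, respectively. For type (iii) it is clear when $C=\R^n$. Otherwise, write the negative of an interior vector of $C$ as a positive combination of $X(K)$. By Carath\'eodory's theorem this gives $c+\Sigma S=0$, where $c\in\inte C$ and $S\subset X(K)$ is linearly independent. Complete $S$ to a basis by short vectors $z_1,\dots,z_k$, and put $z_0=-\sum_{j\ge1}z_j$. The vectors $c/(k+1)+z_j$, $0\le j\le k$, lie in $C$. With $S$ they form $n+1$ vectors that span $\R^n$ and sum to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadwiger}]
Let $K$ be an essential wedge over $K_0$. A positive circuit of $X(K_0)$ spanning $\R^{n-1}$ must contain a positive multiple of $s$. Replacing $s$ by $y_1,y_2$ gives a positive circuit of $X(K)$ spanning $\R^n$. By Theorem \ref{thm:generating} and Lemma \ref{lem:full}, every indecomposable generating body has $I(K)=n+1$.

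Next let $K$ be any wedge over $K_0$, and take $I(K_0)$ directions illuminating $K_0$. Replace a direction $v$ with $\langle s,v\rangle<0$ by $(v,-\langle s,v\rangle/2)$, which is negative on both $y_1$ and $y_2$. Replace any other direction by the two directions $(v,\pm T)$ with $T$ large, of which one is negative on $y_1$ and the other on $y_2$. A normal cone of $K$ needs both $y_i$ only over a point $x$ with $s\in N(K_0,x)$, and such a point is illuminated by a direction of the first kind. So the new directions illuminate $K$. At least one direction is of the first kind, whence
\[
I(K)-1\le2\,(I(K_0)-1).
\]
If $K$ arises from a basic body of dimension $d$, we obtain $I(K)-1\le d\,2^{n-d}\le2^{n-1}$.

For sharpness, consider
\[
\{(x,t_1,\dots,t_{n-1}):1\le x\le2,\ 0\le t_i\le x\}.
\]
It arises from a segment by admissible wedges. Let $f,f_1,\dots,f_{n-1}$ be the coordinate vectors. Its normals are $\pm f$, $-f_i$ and $f_i-f$, and the positive circuits $\{f,-f_i,f_i-f\}$ show that it is indecomposable. The normal cones of any two of the $2^{n-1}$ vertices with $x=2$ together contain one of these circuits, so these vertices need distinct directions. All these directions are negative on $f$, so the facet $x=1$ needs one more.
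\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hadwiger}]
An indecomposable factor of dimension $d$ has illumination number at most $2^{d-1}+1$. This equals $2^d$ for $d=1$, equals $\frac34 2^d$ for $d=2$, and is less than $\frac34 2^d$ for $d\ge3$. Multiplying gives the bound, and shows that equality requires one planar factor with all other factors segments. Equality does hold then, because $I(K\times[0,1])=2I(K)$: the top and the bottom need disjoint sets of directions.
\end{proof}

\section{Proofs of the propositions of Section \ref{sec:solution}}\label{sec:proofs}

Throughout, $X$ is as in Problem \ref{prob:core}, so Lemma \ref{lem:mixed} applies.

\begin{proof}[Proof of Proposition \ref{prop:pentagon}]
Let $\Sigma A=\Sigma B=w$ be a bad circuit, so that $w\in X$. Put $U_A=\spn A$, $U_B=\spn B$ and $U=U_A+U_B$.

\emph{Step 1: $X$ is not covered by two proper subspaces $V_1,V_2$ with $V_1\cap V_2=\R w$.} Suppose it is. Lemma \ref{lem:mixed} gives a mixed circuit modulo $V_2$ with a nonzero value. Its vectors lie in $V_1$, so after scaling and possibly exchanging sides it reads $\Sigma A_1=\Sigma B_1+w$. In the same way we get a mixed circuit $\Sigma A_2=\Sigma B_2+w$ modulo $V_1$, with vectors in $V_2$. Then
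\[
\Sigma A_1+\Sigma B_2=\Sigma A_2+\Sigma B_1
\]
is a circuit. Since $\Sigma A_1\notin V_2$ and $\Sigma B_2\notin V_1$, its Radon point is in neither subspace, a contradiction.

\emph{Step 2: there are $z\in X$ and a set $D\subset X$, independent modulo $U$, such that $z$ is congruent modulo $\spn D$ to a vector $u\in U\setminus(U_A\cup U_B)$.} Suppose not. Then $X\cap U\subseteq U_A\cup U_B$, and every circuit modulo $U$ has its value in $U_A\cup U_B$.

Consider a circuit modulo $\R w$. Decompose the part of it outside $U$ into circuits modulo $U$. Sort these circuits by their values, and sort the remaining terms too, between $U_A$ and $U_B$. We get two linear combinations of the same vectors, one with value in $U_A$ and one with value in $U_B$. The two values sum to a vector of $\R w$, so both lie in $U_A\cap U_B=\R w$. By minimality, the circuit cannot involve both a ray of $A$ and a ray of $B$.

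Thus $A$ and $B$, which are circuits modulo $\R w$, lie in different connected components of the matroid of $X\setminus\R w$ modulo $\R w$. The spans of the components are independent modulo $\R w$ \cite[Chapter 4]{Oxley}. Let $V_1$ be spanned by $w$ and the component of $A$, and $V_2$ by $w$ and the other components. This contradicts Step 1.

\emph{Step 3: a projection of $X$ contains a pentagon.} Write $u=\sum\mu_aa+\sum\nu_bb$. As $u\notin U_A\cup U_B$, there are $a_1,a_2\in A$ with $\mu_{a_1}>\mu_{a_2}$ and $b_1,b_2\in B$ with $\nu_{b_1}>\nu_{b_2}$. Project along the independent set $F$ consisting of $D$ and the other vectors of $A$ and $B$. By Lemma \ref{lem:projection} the image $Y$ is closed under positive parts. In $Y$, the vectors $a_1,b_1,w$ are independent, and
\[
a_1+a_2=b_1+b_2=w,\qquad z=\alpha a_1+\beta b_1+\gamma w\quad(\alpha,\beta>0).
\]
Let $(\xi,\eta)$ stand for $w-\xi a_2-\eta b_2$. Then $a_1=(1,0)$ and $b_1=(0,1)$, while $a_2,b_2$ are the points at infinity of the negative axes. The positive part of $z$ in the basis $a_1,b_1,w$ is a multiple of a point $(\xi,\eta)$ with $\xi,\eta>0$ and $\xi+\eta\le1$. This point equals $(1-\eta)w+\eta b_1-\xi a_2$, so its positive part $(0,\eta)$ in the basis $w,b_1,a_2$ belongs to $Y$. Likewise $(\xi,0)\in Y$.

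The segments from $(\xi,0)$ to $(0,1)$ and from $(0,\eta)$ to $(1,0)$ cross at
\[
q=\Bigl(\frac{\xi(1-\eta)}{1-\xi\eta},\frac{\eta(1-\xi)}{1-\xi\eta}\Bigr).
\]
This is a Radon point, so $q\in Y$. It is interior to the triangle with vertices $(\xi,0)$, $(0,\eta)$, $(\xi,\eta)$. Therefore $a_2,(0,\eta),q,(\xi,0),b_2$ is a pentagon.

\emph{Step 4: pentagons lift.} We undo the projection one vector of $F$ at a time. Let $Z$ be closed under positive parts, let $0\ne x\in Z$, and let $p_1,\dots,p_5\in Z$ map to a pentagon modulo $\R x$. The diagonals of this pentagon bound an inner pentagon. Above an interior point of the inner pentagon, take the point of $\pos\{p_1,\dots,p_5\}$ that is highest in the direction $x$. Linear programming duality gives a linear functional $f$ with $f(x)=1$ and all $f(p_i)\le0$, vanishing on three of the $p_i$ whose projected triangle contains the chosen point. No diagonal cuts the inner pentagon, so this triangle contains all of it.

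A vertex of the inner pentagon gives a circuit
\[
\lambda_ip_i+\lambda_kp_k=\lambda_jp_j+\lambda_lp_l+\mu x
\]
with positive $\lambda$'s and $\mu\ge0$. Its Radon point $q\in Z$ projects to that vertex and has $f(q)\le0$. In the basis formed by $x$ and the three chosen $p_i$, the positive part of $q$ is $q-f(q)x$. The five vectors so obtained lie in $Z\cap\ker f$ and project onto the inner pentagon, so they form a pentagon in $Z$.
\end{proof}

The first half of the next proof is a planar density argument. Iterated crossings of segments in the plane are studied in detail in \cite{GK}.

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Scale the pentagon into an affine plane, with vertices $p_1,\dots,p_5$ in cyclic order. In this plane, the crossing point of two segments with ends in $X$ belongs to $X$. Let $u$ and $u'$ be the crossings of $p_1p_3$ with $p_2p_5$ and $p_2p_4$, respectively. We claim that $[u,u']\subset X$.

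If not, then by closedness there are $a,b\in X$, in the order $u\le a<b\le u'$, with no point of $X$ between them. The segments $[a,p_4]$ and $[b,p_5]$ cross at a point $q\in X$. Central projection from $p_2$ onto the line $p_1p_3$ maps these segments onto $[a,u']$ and $[u,b]$. So it maps $q$ into $(a,u')\cap(u,b)=(a,b)$. The image of $q$ is the crossing of $[p_2,q]$ with $[a,b]$ and lies in $X$, a contradiction.

Hence there is a subspace $W$ with $\dim W\ge2$ in which $X\cap W$ has a nonempty relative interior $O$. Take such a $W$ maximal, and suppose $W\ne\R^n$. Let $\Sigma A=\Sigma B+w$ be a mixed circuit modulo $W$ with $w\ne0$. The vectors $c\in O\setminus\R w$ with $c+w\in O$ form a nonempty open subset of $W$. For each of them,
\[
\Sigma A+c=\Sigma B+(c+w)
\]
is a circuit, so $\Sigma A+c\in X$. As $\Sigma A\notin W$, the cone $X$ has interior points relative to $W+\R\,\Sigma A$. This contradicts maximality.
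\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leontief}]
Let $C\subseteq X$ be the closure of $\inte X$. For independent $x_1,x_2\in\inte X$, choose a short vector $z$ outside their span, which is possible as $n\ge3$. The circuit $x_1+x_2=(x_1+z)+(x_2-z)$ shows that $x_1+x_2\in X$. Since $X$ is closed, it contains the open set $\inte X+\inte X$. So $C$ is a convex cone. If $C=\R^n$ we are done. Otherwise $C$ is the intersection of its supporting half-spaces at smooth boundary points.

Let $v$ be the outer normal at such a point $c$. We claim that $v$ is positive on at most one ray of $X$. Suppose $s\ne s'$ are in $X$ and $\langle v,s\rangle=\langle v,s'\rangle=1$. By smoothness, for small $\epsilon>0$ the vector $u=c+\epsilon s/2$ satisfies
\[
u\notin C,\qquad u-\epsilon s\in\inte C,\qquad u-\epsilon s'\in\inte C.
\]
These conditions hold for an open set of vectors $u$. Each such $u$ outside $\spn\{s,s'\}$ is the Radon point of $\epsilon s+(u-\epsilon s)=\epsilon s'+(u-\epsilon s')$. So $X$ has interior points outside $C$, which is absurd.

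By positive spanning and Carath\'eodory's theorem, there are $c_0\in\inte C$ and independent $s_1,\dots,s_r\in X\setminus C$ with $c_0+s_1+\dots+s_r=0$. Each normal $v$ as above is negative on $c_0$, hence positive on some $s_i$. Every vector of $X\setminus C$ is positive on one of these normals, so by the claim it lies on the ray of some $s_i$.
\end{proof}

The last proof borrows the notions of support and strange index from \cite{Bui1}. Its pairwise constraints have counterparts there, and we derive the ones we need from a planar picture.

\begin{proof}[Proof of Proposition \ref{prop:whirl}]
\emph{Step 1: if $a=\Sigma B$ is a circuit with $2\le|B|<n$, then $a$ is not the difference of two independent vectors of $X\cap\spn B$.} Take a mixed circuit $\Sigma A'=\Sigma B'+w$ modulo $\spn B$ with $w\ne0$. Whenever $w$ is expanded in independent vectors of $X\cap\spn B$, the nonzero coefficients have the same sign. Otherwise, substituting the expansion would give a bad circuit.

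So, up to sign, $w=\sum\mu_bb$ with all $\mu_b\ge0$. With $\mu=\max\mu_b>0$ we also have $w=\mu a+\sum(\mu_b-\mu)b$, which is an expansion in independent vectors. Hence all $\mu_b$ equal $\mu$. Thus $a$ is a multiple of $w$, and the claim follows.

\emph{Step 2: coordinates.} By Lemma \ref{lem:simplex} there is a positive circuit $e_0+\dots+e_n=0$ in $X$. Below, $p$ and $q$ denote nonzero vectors of $X$ off the rays of the $e_i$. Write $p=\sum p_ie_i$ with $\min p_i=0$, and scale $p$ so that its least positive coordinate is $1$. The \emph{support} $S_p=\{i:p_i>0\}$ has between $2$ and $n$ elements. The circuit given by $p=\sum(p_i-1)e_i$ is not bad, so at most one index has $p_i>1$. If there is one, it is the \emph{strange index} of $p$.

For distinct $p,q$, place each index $i$ at the point $(p_i,q_i)$ of the plane. Suppose $f(\xi,\eta)=\alpha\xi+\beta\eta+\gamma$, with $\alpha\beta\ne0$, vanishes at two distinct points of this configuration. Then
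\[
\alpha p+\beta q=\sum_if(p_i,q_i)e_i
\]
gives a circuit, because any relation among the same vectors comes from an affine function vanishing at those two points. This circuit is not bad. So, for a line through two points of the configuration:
\begin{itemize}
\item[(R1)] if its slope is positive, it does not have indices strictly on both sides;
\item[(R2)] if its slope is negative, it has at most one index strictly above it.
\end{itemize}

\emph{Step 3: any two supports are nested or disjoint.} Suppose that $I=S_p\cap S_q$, $J=S_p\setminus S_q$ and $L=S_q\setminus S_p$ are all nonempty. No index is at $(0,0)$, since the line from it to a point of $I$ would violate (R1). So $I,J,L$ partition the indices. Put $b=\min_Jp_j$ and $d=\min_Lq_l$, and let $\ell$ be the line through $(b,0)$ and $(0,d)$.

Suppose some $i\in I$ is on or below $\ell$. Then $p_i<b$ and $q_i<d$. So $J=\{j\}$ and $L=\{l\}$ consist of the strange indices, and $p$ and $q$ have all coordinates $1$ on $I$. Hence
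\[
(b-1)e_j=p+e_l,\qquad e_j=(d-1)e_l-q.
\]
As $b,d>1$ and $n\ge3$, this contradicts Step 1.

Otherwise (R2) shows that $I=\{i\}$, that $p$ is constantly $b$ on $J$, and that $q$ is constantly $d$ on $L$. Since $|J|+|L|=n\ge3$, we may assume $|L|\ge2$. Then $q_i\ge d$, because $q$ has at most one strange index. The circuit $p=p_ie_i+b\sum_Je_j$ has fewer than $n$ vectors on the right. Their span contains $q=(q_i-d)e_i-d\sum_Je_j$, and
\[
p=\Bigl(p_i+\frac{b(q_i-d)}d\Bigr)e_i-\frac bd\,q.
\]
This again contradicts Step 1.

\emph{Step 4: the supports form a full chain.} We record three facts.
\begin{itemize}
\item[(1)] If $S_p\subsetneq S_q$, then $p$ and $q$ are proportional on $S_p$. Indeed, there are indices at $(0,0)$ and on the positive $\eta$-axis. Apply (R1) to the steepest line from $(0,0)$ to a point of $S_p$.
\item[(2)] If $S_p\cap S_q=\emptyset$, then $p$ and $q$ do not both have strange indices. Apply (R2) to the line through $(1,0)$ and $(0,1)$.
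\item[(3)] Any two indices $i\ne j$ are \emph{separated} by some $p$, meaning $p_i\ne p_j$. Otherwise $e_i,e_j$ would be a series pair.
\end{itemize}

Let $T$ be a minimal support. By (3), Step 3 and (1), any two indices of $T$ are separated by a vector whose support is exactly $T$. One of the two is then the strange index of that vector. By (2), there is only one minimal support. So the supports form a chain $T_1\subsetneq\dots\subsetneq T_m$.

If $|T_1|\ge3$, the same observation gives $p,q$ with support $T_1$ and different strange indices. A third index of $T_1$ is at $(1,1)$, and the line through $(0,0)$ and $(1,1)$ violates (R1). So $|T_1|=2$. By (3) only one index is outside $T_m$, so $|T_m|=n$ and $m\ge2$.

By (1), the vectors with support $T_1$ are all proportional on $T_1$ to a vector with support $T_m$. So there is just one of them, say $\lambda e_1+e_2$ with $\lambda>1$. By (1) again, every $p$ has strange index $1$, with $p_1=\lambda$, and has coordinate $1$ on the rest of its support. Two indices of $T_k\setminus T_{k-1}$ could not be separated, so each step of the chain adds one index. After renumbering, the vectors $p$ are exactly $\lambda e_1+e_2+\dots+e_k$ for $2\le k\le n$. Hence $X$ is a whirl cone.
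\end{proof}

\end{document}
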